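\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\cross{\operatorname{cr}}
\newcommand\id{\operatorname{id}}
\newcommand\gr{\mathbf{gr}}
\newcommand\op{\mathrm{op}}
\newcommand\K{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbf{A}}
\newcommand\C{\mathbf{C}}
\newcommand\D{\mathbf{D}}
\newcommand\B{\mathcal{B}}
\newcommand\V{\mathcal{V}}
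\newcommand\tree{\mathcal{T}}
\newcommand\tC{\widetilde{\mathbf{C}}}
\newcommand\tP{\widetilde{P}}
\newcommand\tPhi{\widetilde{\Phi}}
\newcommand\tPsi{\widetilde{\Psi}}
\newcommand\gpS{\mathfrak{S}}
\newcommand\ad{\mathfrak{a}^{\#}}
\newcommand\fl{\mathfrak{l}}
\newcommand\Mod{\textbf{-}\mathrm{Mod}}
\newcommand\lot{\otimes^{\mathbb{L}}}

\title[Derived categories of modules over Jacobi diagrams]{Derived categories of modules over the category of Jacobi diagrams in handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katada constructed an adjunction between modules over the linear PROP for Casimir Lie algebras and modules over the category $\A$ of Jacobi diagrams in handlebodies, and Kim showed that it is an equivalence onto the analytic $\A$-modules.
We extend this equivalence to unbounded derived categories.
The PROP has to be replaced by a dg category, whose higher homology is non-zero already for diagrams of degree $2$.
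We deduce that a third Ext-group between two simple polynomial $\A$-modules is infinite-dimensional.
We also prove Katada's two indecomposability conjectures, and we classify the polynomial functors on the category of bottom tangles in handlebodies.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\gr$ be the category of finitely generated free groups, and let $\K$ be a field of characteristic $0$.
Two theorems are basic to the study of functors from $\gr$ or $\gr^{\op}$ to $\K$-vector spaces.
Powell \cite{Powell} identified the analytic functors on $\gr^{\op}$ with the modules over the linear PROP $\mathcal{C}at_{\mathcal{L}ie}$ for Lie algebras.
Djament, Pirashvili and Vespa \cite{DPV} showed that Ext-groups between polynomial functors can be computed either among polynomial functors or among all functors.

The category $\A$ of Jacobi diagrams in handlebodies, due to Habiro and Massuyeau \cite{HM}, is a graded linear category with degree $0$ part $\A_0=\K\gr^{\op}$.
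Its counterpart for Lie algebras is the PROP $\C=\mathcal{C}at_{\mathcal{L}ie^{\mathrm{C}}}$ for Casimir Lie algebras of Hinich and Vaintrob \cite{HV}, with degree $0$ part $\C_0=\mathcal{C}at_{\mathcal{L}ie}$.
Katada \cite[Theorems 1.2 and 1.3]{Katada} used the category $\A^L$ of extended Jacobi diagrams to construct an adjunction
\begin{gather}\label{adjunction}
\Phi=\A^L(L^{\otimes-},H^{\otimes-})\otimes_{\C}-\;:\;\C\Mod\rightleftarrows\A\Mod\;:\;\Psi ,
\end{gather}
and showed that $\Phi$ takes values in the category $\A\Mod^{\omega}$ of analytic modules.
Kim \cite{Kim} proved that $\Phi$ is an equivalence onto $\A\Mod^{\omega}$, and Katada \cite{KatadaExt} then computed $\Ext^1$ between Schur functors in $\A\Mod$.
Thus the first of the two theorems above extends to $\A$.
As far as we know, the second one, and the higher Ext-groups of $\A$-modules in general, have not been studied in this setting.

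Our purpose is to establish the derived form of \eqref{adjunction}.
We find that the theorem of Djament, Pirashvili and Vespa is false for $\A$, and that the defect is measured by a dg category which refines $\C$.

\subsection{The derived adjunction}
We write $\D(-)$ for the unbounded derived category of modules, and $\D^{\omega}(\A)\subset\D(\A)$ for the full subcategory of complexes with analytic homology.

\begin{theorem}[see Theorem \ref{main}]\label{mainintro}
There are a dg category $\tC$, concentrated in non-negative homological degrees, with $H_0\tC\cong\C$, and an adjunction
$$\tPhi:\D(\tC)\rightleftarrows\D(\A):\tPsi$$
which restricts to an equivalence $\D(\tC)\simeq\D^{\omega}(\A)$.
For $K\in\D(\tC)$ and $M\in\D^{\omega}(\A)$ we have $H_i\tPhi K\cong\Phi H_iK$ and $H_i\tPsi M\cong\Psi H_iM$.
\end{theorem}

On complexes concentrated in degree $0$, this equivalence is that of Katada and Kim.
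The theorem identifies all Ext-groups between analytic modules, taken in the whole of $\A\Mod$, with Ext-groups over $\tC$.

The homology of $\tC$ carries a second grading, by the degree $d$ of Jacobi diagrams.
Let $s(m,j)$ be the number of permutations of $m$ letters with $j$ cycles.

\begin{theorem}[see Theorem \ref{homology}]
We have $H_i\tC(m,n)_d=0$ if $i\ge1$ and $d\le1$, or if $i\ge3$ and $d=2$.
The space $H_1\tC(m,1)_2$ has dimension at least $2(s(m,4)-s(m,3))$, which is positive for large $m$.
The space $H_2\tC(m,1)_2$ is infinite-dimensional for all $m\ge2$.
\end{theorem}

Hence $\tC$ cannot be replaced by $\C$ in Theorem \ref{mainintro}.
In the next statement, $S^{\lambda}$ is a Schur functor, $\ad=\Hom(-,\K)$, and $T$ turns an $\A_0$-module into an $\A$-module on which positive degrees act by zero.

\begin{theorem}[see Corollary \ref{fiveterm} and Theorem \ref{Extthm}]
The map $\Ext^i_{\C}(K,K')\to\Ext^i_{\A}(\Phi K,\Phi K')$ is bijective for $i\le1$.
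For $i=2$ it is injective, its cokernel is described by $H_1\tC$, and it is not always surjective.
Moreover,
$$\dim_{\K}\Ext^3_{\A}\bigl(T(S^2\circ\ad),T(\ad)\bigr)=\infty .$$
\end{theorem}

The infinitely many classes come from relations among the IHX relations for two-loop diagrams with commuting holonomies.
They are indexed by the orbits of a finite group on $\mathbb{P}^1(\mathbb{Q})$.

\subsection{The modules $\A^L(L^{\otimes m},H^{\otimes-})$}
Katada decomposed the $\A_0$-module $\A_d(0,-)$ into indecomposable summands in \cite{Katada1,Katada2}.
For $m=1$ she obtained a splitting $\A^L_d(L,H^{\otimes-})=A^L_dP\oplus A^L_dQ$ and made two conjectures \cite[Conjectures 6.13 and 6.14]{Katada}.
We treat all $m$ at once.

\begin{theorem}[see Theorems \ref{endthm} and \ref{conjthm}]
For $m\ge0$ and $d\ge1$ with $(m,d)\neq(0,1)$, we have
$$\End_{\A_0}\bigl(\A^L_d(L^{\otimes m},H^{\otimes-})\bigr)\cong\K\times\K\gpS_m .$$
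Both conjectures hold: the $\A_0$-modules $A^L_dQ$ are indecomposable, and so are the $\A$-modules $\A^LQ'$, $\A^LQ''$, $\A^LQ$ and $\A^L(L,H^{\otimes-})$.
\end{theorem}

\subsection{Modules over the category of bottom tangles in handlebodies}
The category $\A$ is the associated graded of the linearization of the category $\B$ of bottom tangles in handlebodies \cite{HM}.
In \cite[Section 7]{Katada}, $\B$-modules are produced from $\A$-modules by means of the Kontsevich integral.
We show that every polynomial $\B$-module arises in this way.

\begin{theorem}[see Theorem \ref{Bthm}]
The category of polynomial $\B$-modules of degree $\le p$ is equivalent to the category of $\C$-modules $K$ such that $K(n)=0$ for $n>p$.
\end{theorem}

\subsection{Outline}
Section \ref{secprelim} collects the known results that we use.
We construct the derived adjunction in Section \ref{secderived}, and we study the homology of $\tC$ and the Ext-groups in Section \ref{sectwoloop}.
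Sections \ref{secend} and \ref{secB} treat indecomposability and $\B$-modules.
Apart from Corollary \ref{simple}, they depend only on Section \ref{secprelim}.
Section \ref{secpersp} lists what remains open.

\section{Modules over the categories $\A$ and $\C$}\label{secprelim}

In this section we fix notation and state the results of Powell, Katada and Kim.
Modules are linear functors to vector spaces, and they are left modules unless we say otherwise.
Complexes are graded homologically.

\subsection{The categories $\A$ and $\C$}
The space $\A(m,n)$ is spanned by Jacobi diagrams on $n$ oriented arcs, mapped into a handlebody of genus $m$, modulo homotopy relative to the endpoints and the STU relation.
Every component of a diagram has a leg on an arc, and the degree is half the number of vertices.
The PROP $\A$ is generated by a cocommutative Hopf algebra $(H,\mu,\eta,\Delta,\varepsilon,S)$ of degree $0$ and by $\tilde c:0\to2$ of degree $1$, which satisfies $(\varepsilon\otimes\id)\tilde c=0=(\id\otimes\varepsilon)\tilde c$.
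We have $\A_0(m,n)=\K[\Hom(F_n,F_m)]$, and $\A_d(m,n)$ is spanned by the morphisms $f(\id_m\otimes\tilde c^{\otimes d})$ with $f$ in $\A_0$ \cite[Theorem 5.11, Lemma 5.16]{HM}.
Let $U:\A\Mod\to\A_0\Mod$ be the restriction functor.

The space $\C(m,n)$ is spanned by vertex-oriented uni-trivalent graphs with $m$ labelled inputs and $n$ labelled outputs, each component having an output, modulo the AS and IHX relations \cite[Sections 3.2 and 3.3]{Katada}.
A graph of degree $d$ has $m+2d-n$ trivalent vertices.
The $\C_0$-module $\C(m,-)_d$ is generated by $\id_m\otimes c^{\otimes d}$, where $c:0\to2$ is the Casimir element.

\subsection{Polynomial and analytic modules}
Put $\varepsilon_i=\id_{i-1}\otimes\varepsilon\otimes\id_{n-i}:n\to n-1$, and let $e_i:n\to n$ be the idempotent given by $\eta\varepsilon$ in the $i$-th place.
For a module $M$ over $\A$ or $\A_0$, the \emph{cross-effect}
$$\cross_nM=\bigcap_{i=1}^n\ker M(\varepsilon_i)$$
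is the image of $\prod_i(1-e_i)$ on $M(n)$.
We call $M$ \emph{polynomial of degree $\le p$} if $\cross_nM=0$ for all $n>p$.
An $\A_0$-module is \emph{analytic} if it is the union of its polynomial submodules, and an $\A$-module $M$ is analytic if $UM$ is.
Analytic modules are closed under submodules, quotients and direct sums.

\begin{lemma}\label{crosslemma}
Let $M$ be polynomial of degree $\le p$. If $x\in M(n)$ is killed by $\varepsilon_i$ for more than $p$ values of $i$, then $x=0$.
\end{lemma}

\begin{proof}
For any other index $j$, the element $\varepsilon_jx\in M(n-1)$ satisfies the same hypothesis, so it vanishes by induction on $n$. Hence $x\in\cross_nM=0$.
\end{proof}

\subsection{The adjunctions of Powell and Katada}
Set
$$P_m=\A^L(L^{\otimes m},H^{\otimes-}),\qquad P^0_m=\A^L_0(L^{\otimes m},H^{\otimes-}).$$
Then $\Psi M(m)=\Hom_{\A}(P_m,M)$.
By \cite[Lemmas 3.7 and 3.8]{Katada}, $P^0_m(n)$ is the multilinear part of $\K\langle v_1,\dots,v_m\rangle^{\otimes n}$.
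Here $\A_0$ acts through the Hopf algebra structure for which the $v_i$ are primitive.
In particular $P^0_0=\K$ and $P^0_1=\ad$.

\begin{proposition}[{Powell \cite[Theorem 9.19]{Powell}; see \cite[Proposition 4.3]{Katada}}]\label{Powell}
The functor $\Phi_0=P^0_{\bullet}\otimes_{\C_0}-$ is an equivalence from $\C_0\Mod$ to the category of analytic $\A_0$-modules, with inverse $\Hom_{\A_0}(P^0_{\bullet},-)$.
The module $\Phi_0K$ is polynomial of degree $\le p$ if and only if $K(n)=0$ for $n>p$.
\end{proposition}

It follows that the $P^0_m$ are projective generators of the category of analytic $\A_0$-modules, and that they have finite length.
The simple objects are the modules $S^\lambda\circ\ad$, which are direct summands of tensor powers of $\ad$.
A polynomial module with finite-dimensional values has finite length.

\begin{proposition}[{Katada \cite[Lemmas 3.9 and 3.10]{Katada}}]\label{Katadaiso}
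Composition in $\A^L$ induces isomorphisms
$$P_m\cong\A\otimes_{\A_0}P^0_m,\qquad \A^L_d(L^{\otimes m},H^{\otimes-})\cong\Phi_0(\C(m,-)_d).$$
\end{proposition}

The two propositions give
\begin{gather}\label{Psiformula}
\Psi M(m)\cong\Hom_{\A_0}(P^0_m,UM),\qquad \Hom_{\A}(P_n,P_m)\cong\C(m,n).
\end{gather}
So the $P_m$ are finitely generated projective generators of $\A\Mod^{\omega}$.
Morita theory then yields Kim's theorem \cite{Kim}: $\Phi$ and $\Psi$ are inverse equivalences between $\C\Mod$ and $\A\Mod^{\omega}$.

\subsection{The category $\A$ as a right $\A_0$-module}
A right $\A_0$-module is a covariant functor on $\gr$.
The representable ones are $R_n(G)=\K[G^n]$, and $R_n\otimes_{\A_0}M=M(n)$.
For the pointwise tensor product we have $R_n\otimes R_a=R_{n+a}$.
Let $I\subset R_1$ be the augmentation ideal, which is a direct summand.

We write $\A_d(G,n)$ for $\A_d(m,n)$ when $G=F_m$.
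It is spanned by diagrams with a homotopy class of maps to $BG$, and group homomorphisms act by composing with these maps.
Pushing the holonomy of each arc to its initial point gives a natural isomorphism
\begin{gather}\label{holonomy}
\A_d(G,n)\cong R_n(G)\otimes\A^{\circ}_d(G,n),
\end{gather}
where $\A_d^{\circ}(G,n)$ is spanned by the diagrams whose arcs are mapped to the base point.

Let $J_{d,\ell}(G)$ be spanned by the Jacobi diagrams $D$ of degree $d$ with $\ell$ labelled legs and a leg on each component, equipped with a homomorphism $\pi_1(D/\text{legs})\to G$, modulo AS and IHX.
Averaging over the ways of ordering legs along the arcs defines the Poincar\'e--Birkhoff--Witt isomorphism
\begin{gather}\label{PBW}
\bigoplus_{\ell}(\K^n)^{\otimes\ell}\otimes_{\gpS_\ell}J_{d,\ell}(G)\xrightarrow{\cong}\A^{\circ}_d(G,n).
\end{gather}
This is \cite[Theorem 8]{BarNatan} for trivial $G$, and the general case is due to Vespa \cite{Vespa}.
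The map is natural in $G$ by its definition.

\section{The derived adjunction}\label{secderived}

Here we prove Theorem \ref{mainintro}.
We replace $P_m=\A\otimes_{\A_0}P^0_m$ by the derived tensor product.
We must show that the result has analytic homology, and that it behaves like a projective object against all complexes with analytic homology.

\subsection{Ext-groups over $\A_0$}
If $N$ is polynomial with finite-dimensional values, the next proposition follows from \cite[Th\'eor\`eme 1]{DPV}; see \cite[Lemma 2.9, Remark 2.11]{KatadaStable}.
We need it for all analytic $N$, so we give a direct proof.
The idea of studying functors on $\gr$ through homotopy theory also appears in \cite{Arone}.

\begin{proposition}\label{acyclic}
For every analytic $\A_0$-module $N$ and $i>0$, we have $\Ext^i_{\A_0}(P^0_m,N)=0$.
\end{proposition}

\begin{proof}
The module $P^0_0$ is representable, so let $m\ge1$.
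Choose an even integer $r>i$.
Let $\Sigma$ be the wedge of $m$ simplicial $r$-spheres.
Let $G_\bullet$ be Milnor's simplicial group on $\Sigma$, so that $G_q$ is free of finite rank on the $q$-simplices other than the base point \cite{Milnor}.
By the Bott--Samelson theorem \cite{BS}, $H_*(G_\bullet;\K)=\K\langle v_1,\dots,v_m\rangle$, with the $v_j$ primitive of degree $r$.
The chain complex $K_\bullet=\K[\Hom(-,G_\bullet)]$ consists of representable $\A_0$-modules.
By the K\"unneth formula,
$$H_*(K)(n)=\K\langle v_1,\dots,v_m\rangle^{\otimes n},$$
and $\A_0$ acts through the Hopf algebra structure. No signs occur, since $r$ is even.

Collapsing the $j$-th sphere defines an idempotent $\pi_j$ of $K$, and the $\pi_j$ commute.
Let $K'$ be the image of $\prod_j(1-\pi_j)$.
Its homology is spanned by the tensors of words in which every letter occurs.
Hence $H_{mr}(K')=P^0_m$, and $H_q(K')=0$ for all other $q<mr+r$.
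Since $K'$ is a bounded below complex of finitely generated projectives, its exact part below degree $mr$ splits off.
What remains is, in $r+1$ consecutive degrees, the beginning of a resolution of $P^0_m$ by finitely generated projectives. Therefore
$$\Ext^i_{\A_0}(P^0_m,N)\cong H^{mr+i}\Hom_{\A_0}(K',N),$$
and this functor of $N$ commutes with filtered colimits.

An analytic module is a filtered union of modules of finite length, so we may assume that $N=(\ad)^{\otimes j}$.
Then $\Hom_{\A_0}(K,N)=N(G_\bullet)$ is dual to the $j$-th tensor power of the simplicial vector space of reduced chains on $\Sigma$.
Its cohomology is concentrated in degree $jr$.
As $0<i<r$, it vanishes in degree $mr+i$, and so does that of the direct summand $\Hom_{\A_0}(K',N)$.
\end{proof}

\begin{corollary}\label{corunbounded}
\begin{enumerate}[\rm(1)]
\item Analytic modules are closed under extensions.
\item If $M$ and $N$ are analytic $\A_0$-modules of finite length, then $\Ext^i_{\A_0}(M,N)$ is finite-dimensional.
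\item If $M$ is a complex of $\A_0$-modules with analytic homology, then the map
$\Hom_{\D(\A_0)}(P^0_m[i],M)\to\Hom_{\A_0}(P^0_m,H_iM)$ is bijective.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $0\to N'\to N\to N''\to0$ be exact, with $N'$ and $N''$ analytic.
Every map $P^0_m\to N''$ lifts to $N$, so $N$ is a quotient of a direct sum of $N'$ and modules $P^0_m$.

(2) The module $M$ has a resolution by finite direct sums of modules $P^0_m$, and this resolution computes $\Ext$ by Proposition \ref{acyclic}.

(3) If $H_jM=0$ for $j\gg0$, the hyper-Ext spectral sequence converges, and it collapses by Proposition \ref{acyclic}.
In general $M$ is the homotopy limit of its truncations $\tau_{\le j}M$, because products of modules are exact.
By the first case, each tower $\{\Hom_{\D(\A_0)}(P^0_m[i],\tau_{\le j}M)\}_j$ is eventually constant.
The Milnor exact sequence finishes the proof.
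\end{proof}

\subsection{Tor-groups over $\A_0$}
Since $\A_d$ is an $\A_0$-bimodule, $\Tor^{\A_0}_i(\A_d,M)$ is a left $\A_0$-module.

\begin{proposition}\label{Torpoly}
If $M$ is a polynomial $\A_0$-module of degree $\le p$, then $\Tor_i^{\A_0}(\A_d,M)$ is polynomial of degree $\le p+2d$ for every $i\ge0$.
\end{proposition}

\begin{proof}
Let $j>p$.
The right module $I^{\otimes j}\otimes R_a$ is a direct summand of $R_{j+a}$.
Its tensor product with $M$ is the subspace of $M(j+a)$ killed by $\varepsilon_1,\dots,\varepsilon_j$, which is zero by Lemma \ref{crosslemma}.
Resolving an arbitrary right module $Y$ by direct sums of modules $R_a$, we get
\begin{gather}\label{Ivanish}
\Tor^{\A_0}_*(I^{\otimes j}\otimes Y,M)=0\qquad(j>p).
\end{gather}

The STU relation preserves the set $\Omega\subset\{1,\dots,n\}$ of arcs that carry legs.
Hence $\A^{\circ}_d(-,n)=\bigoplus_{\Omega}Y_{\Omega}$, where $|\Omega|\le2d$.
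Under \eqref{holonomy}, the idempotent $e_k$ kills $R_n\otimes Y_{\Omega}$ if $k\in\Omega$.
If $k\notin\Omega$, it replaces the holonomy of the $k$-th arc by $1$.
So the image of $\prod_k(1-e_k)$ on $\A_d(-,n)$ is
$$\bigoplus_{\Omega}I^{\otimes(n-|\Omega|)}\otimes R_{|\Omega|}\otimes Y_{\Omega}.$$
Taking the image of an idempotent commutes with $\Tor$.
By \eqref{Ivanish}, the $n$-th cross-effect of $\Tor_i^{\A_0}(\A_d,M)$ vanishes for $n>p+2d$.
\end{proof}

\subsection{The dg category $\tC$}
Choose projective resolutions $Q_m\to P^0_m$ in $\A_0\Mod$, and put $\tP_m=\A\otimes_{\A_0}Q_m$.
This is a bounded below complex of projective $\A$-modules with $H_0\tP_m=P_m$.
Define $\tC$ to be the dg category with objects $0,1,2,\dots$ and
$$\tC(m,n)=\tau_{\ge0}\Hom^{\bullet}_{\A}(\tP_n,\tP_m).$$
The $\tP_m$ form an $(\A,\tC)$-bimodule, which gives adjoint functors
$$\tPhi=\tP_\bullet\lot_{\tC}-,\qquad \tPsi=\Hom^{\bullet}_{\A}(\tP_\bullet,-).$$

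\begin{theorem}\label{main}
\begin{enumerate}[\rm(1)]
\item We have $H_0\tC\cong\C$, and
\begin{gather}\label{HC}
H_i\tC(m,n)\cong\bigoplus_{d\ge0}\Hom_{\A_0}\bigl(P^0_n,\Tor_i^{\A_0}(\A_d,P^0_m)\bigr).
\end{gather}
\item The functor $\tPhi:\D(\tC)\to\D(\A)$ is fully faithful, with essential image $\D^{\omega}(\A)$.
\item There are natural isomorphisms $H_i\tPsi M\cong\Psi H_iM$ for $M\in\D^{\omega}(\A)$, and $H_i\tPhi K\cong\Phi H_iK$ for $K\in\D(\tC)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{corunbounded}(1), $\D^{\omega}(\A)$ is a triangulated subcategory closed under direct sums.
It contains $\tP_m$, because $UH_i\tP_m=\bigoplus_d\Tor^{\A_0}_i(\A_d,P^0_m)$ is analytic by Proposition \ref{Torpoly}.
For $M\in\D^{\omega}(\A)$, Corollary \ref{corunbounded}(3) and \eqref{Psiformula} give
\begin{gather}\label{key}
H_i(\tPsi M)(m)\cong\Hom_{\D(\A_0)}(P^0_m[i],UM)\cong\Hom_{\A}(P_m,H_iM).
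\end{gather}
The composite sends a morphism $\tP_m[i]\to M$ to the map that it induces on $H_i$, so it is compatible with composition.

Take $M=\tP_{m}$ in \eqref{key}.
We see that the complexes $\Hom^{\bullet}_{\A}(\tP_n,\tP_m)$ have no homology in negative degrees, so the truncation in the definition of $\tC$ is a quasi-isomorphism.
We also obtain $H_0\tC\cong\C$ from \eqref{Psiformula}.
Formula \eqref{HC} follows because $P^0_n$ is finitely generated.
This proves (1) and the first half of (3).

We now apply the standard argument of derived Morita theory \cite{Keller}.
The category $\D(\tC)$ is generated, under triangles and direct sums, by the representable modules.
The functor $\tPhi$ sends these to the $\tP_m$, so it takes values in $\D^{\omega}(\A)$.
By \eqref{key} and Proposition \ref{Powell}, the restriction of $\tPsi$ to $\D^{\omega}(\A)$ preserves direct sums and detects zero objects.
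The unit of the adjunction is invertible on representable modules, hence on all objects.
By the triangle identity, $\tPsi$ sends the counit to an isomorphism.
So the counit is invertible on $\D^{\omega}(\A)$, which proves (2).

Finally, $\Psi H_i\tPhi K\cong H_i\tPsi\tPhi K\cong H_iK$.
Since $H_i\tPhi K$ is analytic, it is isomorphic to $\Phi H_iK$.
\end{proof}

We denote the $d$-th summand of \eqref{HC} by $H_i\tC(m,n)_d$.
It makes $H_i\tC(m,-)$ a graded $\C$-module.

\subsection{Comparison of Ext-groups}
We regard $\C$-modules as $\tC$-modules through the projection $\tC\to H_0\tC=\C$.

\begin{corollary}\label{fiveterm}
Let $K$ and $K'$ be $\C$-modules. For all $i$ we have
$$\Ext^i_{\A}(\Phi K,\Phi K')\cong\Hom_{\D(\tC)}(K,K'[i]).$$
The map $\Ext^i_{\C}(K,K')\to\Ext^i_{\A}(\Phi K,\Phi K')$ is bijective for $i\le1$, and there is an exact sequence
\begin{multline*}
0\to\Ext^2_{\C}(K,K')\to\Ext^2_{\A}(\Phi K,\Phi K')\to\Hom_{\C}(H_1\tC\otimes_{\C}K,K')\\
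\to\Ext^3_{\C}(K,K')\to\Ext^3_{\A}(\Phi K,\Phi K').
\end{multline*}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main}.
Put $E=\C\lot_{\tC}K$, so that $\Hom_{\D(\tC)}(K,K'[i])=\Hom_{\D(\C)}(E,K'[i])$.
Consider the triangle $(\tau_{\ge1}\tC)\lot_{\tC}K\to K\to E$.
The homology of its first term begins in degree $1$, with $H_1\tC\otimes_{\C}K$.
Hence $H_0E=K$, $H_1E=0$ and $H_2E=H_1\tC\otimes_{\C}K$.
Now apply $\Hom_{\D(\C)}(-,K'[i])$ to the triangle $\tau_{\ge2}E\to E\to K$.
\end{proof}

\section{The dg category $\tC$ in degrees at most $2$}\label{sectwoloop}

Here we study the right $\A_0$-modules $\A_d(-,n)$ for $d\le2$.
The only part that is not projective comes from
$$X=J_{2,1},$$
the functor of two-loop diagrams with one leg.
In this section, $\Tor$ is taken over $\A_0$.

\subsection{Marked diagrams}
For a diagram $D$ of degree $d$, the group $\pi_1(D/\text{legs})$ is free of rank $d$.
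A \emph{marking} is an isomorphism of this group with $F_d$.
Let $\widetilde J_{d,\ell}$ be the span of the marked diagrams modulo AS and IHX. Then
\begin{gather}\label{marked}
J_{d,\ell}=(\widetilde J_{d,\ell}\otimes R_d)_{\Aut(F_d)}.
\end{gather}
A graph automorphism that fixes the legs and the marking is trivial.
So, modulo AS alone, the marked graphs form a basis up to signs.
The diagrams with a given underlying graph $D$ then contribute to \eqref{marked} the coinvariants of $R_d$ under $\Aut(D)$, twisted by a sign character.
This is a direct summand of $R_d$.
The IHX relations are indexed by the marked graphs with one $4$-valent vertex.

\begin{lemma}\label{lowdegree}
The right module $\A_1(-,n)$ is finitely generated projective.
The right module $\A_2(-,n)$ is the direct sum of $(R_n\otimes X)^{\oplus n}$ and a finitely generated projective module.
\end{lemma}

\begin{proof}
By \eqref{holonomy} and \eqref{PBW}, it suffices to show that $J_{1,\ell}$ for all $\ell$, and $J_{2,\ell}$ for $\ell\ge2$, are finitely generated projective.
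An IHX relation needs an edge joining two distinct trivalent vertices.
Among these cases, this happens only for the connected diagrams in $J_{2,2}$.
Such a diagram is either a circle with two legs, or a loop joined by a stem to a vertex with two legs.
Contracting the stem is a bijection from the marked graphs of the second kind to the IHX relations.
Each relation expresses the corresponding graph through graphs of the first kind.
So the graphs of the second kind and the relations can be discarded together.
\end{proof}

\subsection{A projective resolution of $X$}
Let $\Theta$ be the graph with two vertices joined by three edges, and let $\tree$ be its universal cover.
Identify the deck group with $F_2$.
The lifts to $\tree$ of the automorphisms of $\Theta$ form a group $\Gamma$, with an exact sequence
$$1\to F_2\to\Gamma\to\Aut(\Theta)=\gpS_3\times\Z/2\to1 .$$
Conjugation on $F_2$ embeds $\Gamma$ in $\Aut(F_2)$.
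The group $\Aut(\Theta)$ embeds in $\GL_2(\Z)$, and the exchange of the two vertices acts as $-1$.

The group $\Gamma$ acts on $R_2=\K[\Hom(F_2,-)]$.
Let $C_\bullet(\tree)$ be the cellular chain complex, and put $W^i=\Hom_{\Gamma}(C_i(\tree),R_2)$ for $i=0,1$.
As $\Gamma$ is transitive on vertices and on edges, with finite stabilizers, each $W^i$ is a direct summand of $R_2$.
Let $I^+\subset I$ be the direct summand fixed by $g\mapsto g^{-1}$.

The following reduction to the theta graph is analogous to the one for two-loop hairy graphs in \cite{CCTW}.

\begin{proposition}\label{resolution}
There is a projective resolution
$$0\to R_2^{\Gamma}\to W^0\to W^1\to X\to0,$$
and $R_2^{\Gamma}$ is the direct sum of $R_0$ and countably infinitely many copies of $I^+$.
\end{proposition}

\begin{proof}
\emph{Step 1: removing the dumbbells.}
The trivalent graphs in $\widetilde J_{2,1}$ have three types:
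(i) $\Theta$ with the leg on an edge;
(ii) a dumbbell with the leg on a loop;
(iii) a dumbbell with the leg on the bridge.
The IHX relations also have three types:
\begin{enumerate}[(a)]
\item $\Theta$ with the leg at a vertex, which gives three terms of type (i);
\item a rose with the leg on a petal, which gives one term of type (ii) and two of type (i);
\item a dumbbell with the leg at a vertex, which gives one term of type (iii) and two of type (ii).
\end{enumerate}
Contracting the bridge is a bijection from the marked graphs of type (ii) to the relations of type (b).
A marked graph of type (iii) occurs in exactly two relations of type (c), obtained by contracting either half of the bridge.

Contracting both halves gives a marked rose with the leg at its $5$-valent vertex.
There are ten ways to split two half-edges off this vertex.
They give the two relations of type (c) just mentioned, four relations of type (a), and four of type (b).
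With suitable signs these ten relations add up to zero, each of the fifteen trivalent trees with five leaves occurring twice.
This is the identity $\partial^2=0$ for vertex splitting.

So one relation in each pair of type (c) is redundant.
The other one eliminates the corresponding graph of type (iii).
The relations of type (b) then eliminate the graphs of type (ii).
Thus the inclusion induces an $\Aut(F_2)$-equivariant isomorphism from the span of the graphs of type (i), modulo the relations of type (a), onto $\widetilde J_{2,1}$.

\emph{Step 2: the theta graph.}
Orient both vertices of $\Theta$ by the same cyclic order of the three edges.
Modulo AS, this orientation is invariant under $\Aut(\Theta)$.
An oriented edge of $\tree$ determines a marked diagram of type (i).
The leg is attached at the image of its midpoint, the lift to $\tree$ gives the marking, and the new vertex has the cyclic order (incoming, outgoing, leg).
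Reversing the edge changes the sign.
In the same way, a vertex of $\tree$ determines a relation of type (a), which says that the sum over the three outgoing edges is zero.

Every marked graph of type (i) or (a) is obtained from these by an element of $\Aut(F_2)$, and the ambiguity is exactly $\Gamma$.
Hence $\widetilde J_{2,1}$ is induced from the $\Gamma$-module
$\operatorname{coker}(\delta:C^0_c(\tree)\to C^1_c(\tree))$,
where $C^\bullet_c$ denotes finitely supported cochains.
By \eqref{marked}, $X$ is the cokernel of
$$(C^0_c(\tree)\otimes R_2)_{\Gamma}\to(C^1_c(\tree)\otimes R_2)_{\Gamma}.$$
Since the stabilizers are finite and $\K$ has characteristic $0$, summation over $\Gamma$ identifies this map with $W^0\to W^1$.
Its kernel is $R_2^{\Gamma}$, because $\tree$ is connected.

\emph{Step 3: the kernel.}
The subgroup $F_2\subset\Gamma$ acts on $\varphi:F_2\to G$ by conjugation with the elements of $\varphi(F_2)$.
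The orbit is finite if and only if the free group $\varphi(F_2)$ has a centre of finite index, that is, is cyclic.
In that case $\varphi$ is fixed.
Therefore $R_2(G)^{F_2}=\K[\Hom(\Z^2,G)]$.

A non-trivial homomorphism $\Z^2\to G$ has the form $v\mapsto z^{\rho(v)}$ with $\rho:\Z^2\to\Z$ surjective and $z\neq1$.
The pair $(\rho,z)$ is unique up to $(\rho,z)\mapsto(-\rho,z^{-1})$.
This gives a natural isomorphism
$$R_2^{F_2}\cong R_0\oplus\bigoplus_{\pm\rho\in\mathbb{P}^1(\mathbb{Q})}I .$$
The finite group $\Aut(\Theta)$ has infinitely many orbits on $\mathbb{P}^1(\mathbb{Q})$.
The stabilizer of a point contains $-1$, and it acts on the corresponding copy of $I$ through inversion.
So each orbit contributes one copy of $I^+$ to $R_2^{\Gamma}$.
\end{proof}

\subsection{The Tor-groups of $X$}
By Proposition \ref{resolution}, for every $\A_0$-module $M$ we have $\Tor_i(X,M)=0$ for $i\ge3$, and an exact sequence
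\begin{gather}\label{Torseq}
0\to\Tor_2(X,M)\to R_2^{\Gamma}\otimes_{\A_0}M\to M(2)^{\Gamma}\to\Tor_1(X,M)\to0 .
\end{gather}

\begin{lemma}\label{Tor2}
The space $\Tor_2(X,M)$ is zero for $M=\K$ and $M=\ad$.
It is infinite-dimensional for $M=S^2\circ\ad$, and for $M=P^0_m$ with $m\ge2$.
\end{lemma}

\begin{proof}
The second term of \eqref{Torseq} is the direct sum of $M(0)$ and infinitely many copies of
$$I^+\otimes_{\A_0}M=\{x\in M(1)\mid\varepsilon x=0,\ Sx=x\}.$$
The summand $M(0)$ injects into $M(2)$, and $M(2)$ is finite-dimensional in all the cases considered.
The displayed space is zero for $\K$ and $\ad$, and one-dimensional for $S^2\circ\ad$.
On $P^0_m(1)$, the antipode is $(-1)^m$ times the reversal of words.
So the displayed space has dimension $m!/2$ for $P^0_m$ with $m\ge2$.
\end{proof}

\begin{lemma}\label{Tor1}
We have $\dim\Tor_1(X,P^0_m)\ge2(s(m,4)-s(m,3))$, and this number is positive for large $m$.
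\end{lemma}

\begin{proof}
Let $m\ge1$, and let $\fl$ be the free nilpotent Lie algebra of class $m$ on $v_1,\dots,v_m$.
Throughout the proof we keep only the parts that are multilinear in the $v_j$.
The $n$-th tensor power of the enveloping algebra of $\fl$ is the space of distributions supported at the identity of $\exp(\fl)^n$.
Exponential coordinates therefore give
$$P^0_m(n)=\Sym(\fl\otimes\K^n),$$
and $\gr^{\op}$ acts by push-forward along word maps.
In particular $\Aut(F_2)$ preserves the increasing filtration of $\Sym(\fl\otimes\K^2)$ by degree.
On the graded pieces it acts linearly, through $\GL_2(\Z)$.

Conjugation by the first generator is the map $(x,y)\mapsto(x,e^{\operatorname{ad}x}y)$, and similarly for the second.
These maps are the time-one flows of the vector fields $\xi_{1,0}$ and $\xi_{0,1}$, where
$$\xi_{a,b}(x,y)=([ax+by,x],[ax+by,y]).$$
A quadratic vector field lowers the degree of a distribution by one.
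So it acts nilpotently, and its kernel is the fixed space of its flow.
Hence $P^0_m(2)^{F_2}$ is the direct sum of the kernels of the $\GL_2$-equivariant maps
$$\xi:\Sym^j(\fl\otimes\K^2)\to\Sym^{j-1}(\fl\otimes\K^2)\otimes\K^2$$
formed by $\xi_{1,0}$ and $\xi_{0,1}$.

Take $j=4$.
By the Cauchy and Pieri formulas, the $\det^2$-isotypic part of this map has the form
$$\xi':S^{(2,2)}(\fl)\to S^{(2,1)}(\fl).$$
The multilinear part of $\fl^{\otimes j}$ is a free $\K\gpS_j$-module of rank $s(m,j)$.
Indeed, it is a sum over the ordered partitions of the $m$ letters into $j$ blocks, and a block of size $b$ contributes $(b-1)!$ dimensions.
The Specht modules for $(2,2)$ and $(2,1)$ both have dimension $2$.
So $\dim\ker\xi'\ge2(s(m,4)-s(m,3))$.

The finite group $\Aut(\Theta)$ acts on $P^0_m(2)^{F_2}$, and $\det^2$ is trivial on $\GL_2(\Z)$.
Averaging $u\in\ker\xi'$ over this group thus gives an element of $P^0_m(2)^{\Gamma}$ whose component of degree $4$ is $u$.

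By Step 3 above, the image of $R_2^{\Gamma}\otimes_{\A_0}P^0_m$ in $P^0_m(2)$ lies in the span of the push-forwards along the linear maps $z\mapsto(az,bz)$.
This span is contained in $\bigoplus_j\Sym^j(\fl)\otimes\Sym^j(\K^2)$, which has no $\det^2$-isotypic part.
By \eqref{Torseq}, $\ker\xi'$ injects into $\Tor_1(X,P^0_m)$.

The last assertion follows from the classical estimate
$s(m,j)\sim(m-1)!\,(\log m)^{j-1}/(j-1)!$ for fixed $j$.
\end{proof}

\subsection{The homology of $\tC$ and the Ext-groups of $\A$-modules}
Attaching the leg of a diagram to one of $n$ constant arcs defines a map
$$\iota:\ad(n)\otimes X(G)\to\A_2(G,n).$$
Morphisms of $\A_0$ act on the left by cabling the arcs, and a single leg is distributed linearly over the parallel copies.
So $\iota$ is a map of $\A_0$-bimodules.
In terms of Lemma \ref{lowdegree}, it is the split inclusion $(R_0\otimes X)^{\oplus n}\subset(R_n\otimes X)^{\oplus n}$.
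Hence it induces injective maps of $\A_0$-modules
\begin{gather}\label{iota}
\ad\otimes\Tor_i(X,M)\to\Tor_i(\A_2,M).
\end{gather}

\begin{theorem}\label{homology}
\begin{enumerate}[\rm(1)]
\item We have $H_i\tC(m,n)_d=0$ if $i\ge1$ and $d\le1$, or if $i\ge3$ and $d=2$.
\item The $\C_0$-module $H_1\tC(m,-)_2$ has finite length, and
$$\dim H_1\tC(m,1)_2\ge2(s(m,4)-s(m,3)).$$
\item The space $H_2\tC(m,1)_2$ is infinite-dimensional for $m\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lowdegree} and Proposition \ref{resolution}, $\A_d(-,n)$ is projective for $d\le1$.
Moreover, $\A_2(-,n)$ has a projective resolution of length $2$ whose terms in degrees $0$ and $1$ are finitely generated.
With \eqref{HC} this gives (1), and with Proposition \ref{Torpoly} it gives the finiteness in (2).
Since $P^0_1=\ad$, the map \eqref{iota} embeds $\Tor_i(X,P^0_m)$ in $H_i\tC(m,1)_2$.
The remaining assertions follow from Lemmas \ref{Tor2} and \ref{Tor1}.
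\end{proof}

\begin{theorem}\label{Extthm}
\begin{enumerate}[\rm(1)]
\item For every sufficiently large $m$, there is a partition $\lambda$ such that $\Ext^2_{\A}(P_m,T(S^{\lambda}\circ\ad))\neq0$, although $P_m$ is projective in $\A\Mod^{\omega}$.
In particular, the functor $\D(\C)\to\D(\A)$ induced by $\Phi$ is not full.
\item The space $\Ext^3_{\A}(T(S^2\circ\ad),T(\ad))$ is infinite-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Corollary \ref{fiveterm} with $K=\C(m,-)$ gives
$$\Ext^2_{\A}(P_m,\Phi K')\cong\Hom_{\C}(H_1\tC(m,-),K').$$
By Theorem \ref{homology} and Lemma \ref{Tor1}, for large $m$ the graded module $H_1\tC(m,-)$ begins in degree $2$, with a non-zero $\C_0$-module of finite length.
So it has a simple quotient $K'$ on which positive degrees act by zero.
By \cite[Proposition 4.15]{Katada}, $\Phi K'$ has the form $T(S^{\lambda}\circ\ad)$.

(2) Put $M=S^2\circ\ad$ and $N=\ad$.
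We first compute $\Tor_2(\A_2,M)$.
For a right module $Y$ we have $\Tor_i(R_n\otimes Y,M)\cong\Tor_i(Y,M(n+-))$, as one sees by resolving $Y$ by representable modules.
The module $M(n+-)$ is the direct sum of $M$ and of copies of $\ad$ and $\K$.
By Lemmas \ref{lowdegree} and \ref{Tor2}, the map \eqref{iota} is therefore bijective for $i=2$.
So $\Tor_2(\A_2,M)$ is an infinite direct sum of copies of $\ad$.

Choose a resolution $F\to TM$ by graded free $\A$-modules in non-negative degrees.
Then $E=F/\A_{\ge1}F=\bigoplus_dE^{(d)}$ is a complex of projective $\A_0$-modules, and
$$\Ext^3_{\A}(TM,TN)=\prod_{d\ge0}\Hom_{\D(\A_0)}(E^{(d)},N[3]).$$
The part $F^{(d)}$ of degree $d$ is filtered by the ideals $\A_{\ge j}$, with layers $\A_j\otimes_{\A_0}E^{(d-j)}$.
We have $E^{(0)}\simeq M$, and $F^{(d)}$ is acyclic for $d\ge1$.
Since each $\A_1(-,n)$ is projective, the case $d=1$ gives $E^{(1)}\simeq(\A_1\otimes_{\A_0}M)[1]$.
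The case $d=2$ then gives a triangle
$$(\A_2\lot_{\A_0}M)[1]\to E^{(2)}\to(\A_1\otimes_{\A_0}\A_1\otimes_{\A_0}M)[2].$$
Hence $H_3E^{(2)}\cong\Tor_2(\A_2,M)$, and the only other homology is in degrees $1$ and $2$.

The modules $H_1E^{(2)}$ and $H_2E^{(2)}$ are built from subquotients of $\Tor_0(\A_2,M)$, $\Tor_1(\A_2,M)$ and $\A_1\otimes_{\A_0}\A_1\otimes_{\A_0}M$.
These three are polynomial by Proposition \ref{Torpoly}.
They have finite-dimensional values by Lemma \ref{lowdegree} and Proposition \ref{resolution}.
So $H_1E^{(2)}$ and $H_2E^{(2)}$ are analytic of finite length.
In the exact sequence
$$\Hom_{\D(\A_0)}(E^{(2)},N[3])\to\Hom_{\A_0}(H_3E^{(2)},N)\to\Hom_{\D(\A_0)}(\tau_{\le2}E^{(2)},N[4]),$$
the middle term is infinite-dimensional, and the last is finite-dimensional by Corollary \ref{corunbounded}(2).
So the first term is infinite-dimensional.
\end{proof}

\section{The modules $\A^L(L^{\otimes m},H^{\otimes-})$}\label{secend}

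Here we compute the endomorphisms of the homogeneous parts of $P_m$, and we deduce the conjectures of \cite{Katada}.

\subsection{The $\A_0$-module $\A^L_d(L^{\otimes m},H^{\otimes-})$}
For $m=0$, the next theorem recovers the indecomposable decomposition of $\A_d(0,-)$ found in \cite{Katada1,Katada2}.
The idempotent $e$ in the proof is the one used for $m=1$ in \cite[Proposition 6.10]{Katada}.

\begin{theorem}\label{endthm}
Let $m\ge0$, $d\ge1$ and $(m,d)\neq(0,1)$.
The endomorphism algebra of $\A^L_d(L^{\otimes m},H^{\otimes-})$ over $\A_0$ is $\K\times\K\gpS_m$.
Consequently,
$$\A^L_d(L^{\otimes m},H^{\otimes-})\cong(S^{m+2d}\circ\ad)\oplus\bigoplus_{\lambda\vdash m}Q_{d,\lambda}^{\oplus\dim S_\lambda},$$
where $S_\lambda$ is the Specht module.
Each of these summands has endomorphism algebra $\K$, and there are no non-zero maps between different ones.
\end{theorem}

\begin{proof}
By Propositions \ref{Powell} and \ref{Katadaiso}, we may work with the $\C_0$-module $K=\C(m,-)_d$.
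Put $n=m+2d$.
A basis of $K(n)$ is given by the \emph{pairings} of the $m$ inputs and $n$ outputs in which no two inputs are paired.
A basis of $K(n-1)$ is given, up to signs, by the diagrams that consist of one tripod and some struts.
The module $K$ is generated by the pairing $g=\id_m\otimes c^{\otimes d}$.
We call the $d$ pairs of outputs in $g$ \emph{standard}.

Let $f$ be an endomorphism of $K$, and write $f(g)=\sum_Da(D)D$.
Fix a standard pair $\{p,q\}$.
Since $(p\,q)g=g$, we have $a((p\,q)D)=a(D)$.
For an output $j\notin\{p,q\}$, let $b_{j,p}\in\C_0(n,n-1)$ bracket the $j$-th output with the $p$-th, and label the result by $p$.
The invariance of $c$ says that $(b_{j,p}+b_{j,q})g=0$. Hence
\begin{gather}\label{invariance}
(b_{j,p}+b_{j,q})f(g)=0 .
\end{gather}

We claim that
\begin{gather}\label{move}
a((j\,p)D)=a(D)\qquad\text{if $q$ is paired with neither $p$ nor $j$ in $D$.}
\end{gather}
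This is clear if $j$ is paired with $p$.
Otherwise $b_{j,p}D$ is a basis diagram whose tripod does not contain $q$.
It does not occur in $b_{j,q}f(g)$, since every tripod there contains $q$.
In $b_{j,p}f(g)$ it arises exactly from $D$ and $(j\,p)D$, with opposite signs.
So \eqref{invariance} gives \eqref{move}.

Now consider the pairings that do not contain $\{p,q\}$, and let $w$ be the partner of $q$.
The transpositions in \eqref{move} generate the symmetric group on the outputs other than $q$ and $w$.
This group is transitive on the pairings that contain $\{q,w\}$.
So $a(D)=\alpha(w)$ for some function $\alpha$.
By the symmetry $(p\,q)$, we also have $a(D)=\alpha(u)$, where $u$ is the partner of $p$.

If $m\ge1$, then any $u\notin\{p,q\}$ other than the first input occurs together with $w$ equal to the first input.
If $m=0$, then $d\ge2$, and any two distinct $u,w\notin\{p,q\}$ occur together.
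In both cases $\alpha$ is constant.
For another standard pair $\{p',q'\}$, the pairing $(q\,p')g$ contains neither $\{p,q\}$ nor $\{p',q'\}$.
Therefore $a$ is constant on the set of pairings that miss some standard pair.
Exactly $m!$ pairings contain all standard pairs, so $\dim\End(K)\le m!+1$.

The group $\gpS_m$ acts on $K$ by permuting the inputs, and it sends $g$ to these $m!$ pairings.
The average of all pairings is symmetric, so it is killed by all brackets.
It thus spans a submodule of $K$, namely the trivial representation of $\gpS_n$ placed at $n$.
Let $e$ send every pairing to this average, and let $e$ vanish on $K(n')$ for $n'<n$.
Then $e$ is an idempotent endomorphism, and $e\sigma=\sigma e=e$ for $\sigma\in\gpS_m$.
By the assumption on $(m,d)$, some pairing misses a standard pair.
So $e$ and the elements of $\gpS_m$ are linearly independent.
Hence $\End(K)=\K e\times(1-e)\K\gpS_m$, and the decomposition follows.
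\end{proof}

\subsection{The indecomposability conjectures}
We recall the modules of \cite[Section 6.7]{Katada}.
Let $i:L\to H$ be the canonical morphism of $\A^L$, and put $g_d=i\otimes\tilde c^{\otimes d}$.
The $\A_0$-module $A^L_dQ$ is generated by $(1-(12))g_d$ and, if $d\ge2$, by $(1-(34))g_d$.
It is a non-zero complement of $A^L_dP\cong S^{2d+1}\circ\ad$ in $\A^L_d(L,H^{\otimes-})$ \cite[Proposition 6.10]{Katada}.
The $\A$-submodules $\A^LQ'$ and $\A^LQ''$ of $P_1$ are generated by
$$Q'=(1-(12))g_1\qquad\text{and}\qquad Q''=(1-(34))g_2,$$
respectively, and $\A^LQ$ is their sum.

\begin{lemma}\label{Nakayama}
Let $M=\bigoplus_{d\ge d_0}M_d$ be a graded $\A$-module generated by $M_{d_0}$.
If the $\A_0$-module $M_{d_0}$ is indecomposable, then $M$ is indecomposable in $\A\Mod$.
\end{lemma}

\begin{proof}
An idempotent $e$ of $M$ induces $0$ or $1$ on $M/\A_{\ge1}M=M_{d_0}$.
Replacing $e$ by $1-e$ if necessary, we have $eM\subset\A_{\ge1}M$.
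Then $eM=e^jM\subset\A_{\ge j}M$ for all $j$, so $e=0$.
\end{proof}

\begin{theorem}\label{conjthm}
The $\A_0$-module $A^L_dQ$ is indecomposable for all $d\ge1$.
The $\A$-modules $\A^L(L,H^{\otimes-})$, $\A^LQ'$, $\A^LQ''$ and $\A^LQ$ are indecomposable, and $\A^LQ=\A^LQ'$.
\end{theorem}

\begin{proof}
The first assertion is the case $m=1$ of Theorem \ref{endthm}.
Lemma \ref{Nakayama} applies to $\A^L(L,H^{\otimes-})$ and $\A^LQ'$, whose lowest parts are $\ad$ and $A^L_1Q$.

The permutations $\sigma\in\gpS_5$ with $(1-\sigma)g_2\in\A^LQ'$ form a subgroup.
It contains $(12)$, and it contains $(23)$, $(45)$ and $(24)(35)$, which fix $g_2$.
So it is the whole of $\gpS_5$.
Hence $Q''\in\A^LQ'$, and $\A^LQ=\A^LQ'$.

It remains to treat $\A^LQ''$.
By Lemma \ref{Nakayama}, it suffices to show that the $\C_0$-submodule $K\subset\C(1,-)_2$ generated by $(1-(34))(\id_1\otimes c^{\otimes2})$ is indecomposable.
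We pass to Schur functors by colouring the outputs with a basis of $V=\K^5$.
Write $x_a$ for the strut from the input to an output of colour $a$, and $y_{ab}=y_{ba}$ for the strut with outputs of colours $a$ and $b$.
Then $K(5)$ corresponds to the span of the products of an $x_a$ with a $2\times2$ minor of $(y_{bc})$. This span is
$$V\otimes S^{(2,2)}(V)=S^{(3,2)}(V)\oplus S^{(2,2,1)}(V),$$
and the highest weight vectors of the two summands are
$$h_1=x_1(y_{11}y_{22}-y_{12}^2),\qquad
h_2=\det\begin{pmatrix}y_{11}&y_{12}&y_{13}\\y_{21}&y_{22}&y_{23}\\x_1&x_2&x_3\end{pmatrix}.$$
Since $K(5)$ generates $K$, a non-trivial decomposition of $K$ would put $h_1$ and $h_2$ in different summands.

Let $\beta_{ab}$ be the sum over all ways of bracketing an output of colour $a$ with an output of colour $b$, the new output having colour $1$.
This operation preserves every $\C_0$-submodule.
We apply $\beta_{12}$ to $h_1$ and $\beta_{23}$ to $h_2$.
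Only the colours $1$ and $2$ remain, and a tripod with two outputs of the same colour vanishes by AS.
So the only surviving tripod is $t$, with cyclic order (colour $1$, input, colour $2$).

In $h_1$, only $x_1y_{11}y_{22}$ contributes.
In $h_2$, only $-x_2y_{11}y_{23}$ and $x_3y_{11}y_{22}$ contribute. We obtain
$$\beta_{12}h_1=2\,t\,y_{11},\qquad \beta_{23}h_2=-t\,y_{11}-2\,t\,y_{11}=-3\,t\,y_{11}.$$
Since $t\,y_{11}\neq0$, the submodules generated by $h_1$ and $h_2$ meet non-trivially.
Hence $K$ is indecomposable.
\end{proof}

\section{Modules over the category of bottom tangles in handlebodies}\label{secB}

Here we lift the equivalence for polynomial modules from $\A$ to $\B$.
The set $\B(m,n)$ consists of the isotopy classes of framed $n$-component bottom tangles in a handlebody of genus $m$.
The category $\B$ is opposite to the category of embeddings of handlebodies relative to the bottom square \cite[Section 1.2]{HM}.
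It is strict monoidal.
The empty tangle $\varepsilon:1\to0$ and the trivial arc $\eta:0\to1$ allow us to define polynomial $\B$-modules as in Section \ref{secprelim}, and Lemma \ref{crosslemma} holds with the same proof.

The Vassiliev--Goussarov ideal $\V^d\subset\K\B$ is spanned by the alternating sums over $d$ crossing or framing changes.
Fix a Drinfeld associator.
Habiro and Massuyeau \cite[Theorems 1.2 and 1.3]{HM} constructed a tensor-preserving functor $Z$ from the non-strictification of $\B$ to the degree completion of $\A$.
They proved that it induces an isomorphism of filtered completions.
Using left-normed parenthesizations, we get isomorphisms of linear categories
\begin{gather}\label{Ziso}
Z:\K\B/\V^d\xrightarrow{\cong}\A/\A_{\ge d}\qquad(d\ge1).
\end{gather}
The new point below is that a polynomial module automatically factors through such a quotient.

\begin{theorem}\label{Bthm}
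For every $p\ge0$, the functors $\Phi$ and $Z^*$ give equivalences between the following categories:
\begin{enumerate}[\rm(i)]
\item $\C$-modules $K$ such that $K(n)=0$ for $n>p$;
\item polynomial $\A$-modules of degree $\le p$;
\item polynomial $\B$-modules of degree $\le p$.
\end{enumerate}
The modules in {\rm(iii)} are annihilated by $\V^d$ whenever $2d>p$.
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) follows from Kim's theorem, \eqref{Psiformula} and Proposition \ref{Powell}.

Let $M$ be as in (ii), and let $x\in M(m)$.
The element $(\id_m\otimes\tilde c^{\otimes d})x$ is killed by $\varepsilon_i$ for the last $2d$ values of $i$.
By Lemma \ref{crosslemma}, $\A_d$ annihilates $M$ when $2d>p$.

Let $M$ be as in (iii).
Given $d$ crossing or framing changes, we move the strands involved by finger moves, so that they run over new handles.
This writes the alternating sum as
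$$\pm f\circ(\id_m\otimes u_1\otimes\dots\otimes u_d),$$
where $f$ is a bottom tangle; see \cite[Section 9.7.3]{Habiro}.
Each $u_j$ is either the difference between a clasp and $\eta\otimes\eta$, or the difference between a $\pm1$-framed trivial arc and $\eta$.
In both cases, deleting the first component sends $u_j$ to zero.
By Lemma \ref{crosslemma}, $\V^{p+1}$ annihilates $M$.

Thus (ii) and (iii) are the full subcategories of modules over $\A/\A_{\ge p+1}$ and over $\K\B/\V^{p+1}$ defined by $\cross_nM=0$ for $n>p$.
We have $Z(\varepsilon)=\varepsilon$, because $\A(1,0)=\K\varepsilon$ and the degree $0$ part of $Z$ is the homotopy class.
Since $Z$ preserves tensor products, $Z(\varepsilon_i)=\varepsilon_i$.
So \eqref{Ziso} identifies the two subcategories.
The last assertion follows from the corresponding one for (ii).
\end{proof}

\begin{corollary}\label{simple}
The simple polynomial modules over $\A$ and over $\B$ are those obtained from the Schur functors $S^{\lambda}\circ\ad$.
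In each category of Theorem \ref{Bthm}, all Ext-groups between simple objects are finite-dimensional.
In particular, the analogue for $\A$ of \cite[Th\'eor\`eme 1]{DPV} is false.
\end{corollary}

\begin{proof}
The ideal $\A_{\ge1}$ acts nilpotently on a polynomial module, so it annihilates a simple one.
The first assertion then follows from Proposition \ref{Powell}.
The category (i) consists of the modules over the quotient of $\C$ by the identities of the objects $n>p$.
This quotient has finitely many non-zero objects.
Its hom-spaces are finite-dimensional, since they vanish in degrees $d$ with $2d>p$.
This proves the second assertion, and the third follows by comparison with Theorem \ref{Extthm}(2).
\end{proof}

\begin{remark}
Corollary \ref{simple} rules out the simple $\C$-module supported on $1,2,3$ that is proposed in \cite[Remark 6.4]{Katada}.
Indeed, the morphism $(c\otimes\id_1)[\,,]=(\id_2\otimes[\,,])(c\otimes\id_2)$ factors through the object $4$, whereas the formulas given there make it act non-trivially.
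We have not used that remark.
\end{remark}

\section{Perspectives}\label{secpersp}

We have not computed $H_*\tC$ in degrees $d\ge3$.
By \eqref{HC} and \eqref{PBW}, it is governed by the groups $\Tor_*^{\A_0}(J_{d,\ell},P^0_m)$.
By \eqref{marked}, these depend on the $\Aut(F_d)$-modules of marked Jacobi diagrams, and in degree $2$ the relevant module was accessible through the action of $\Gamma$ on a tree.
We also do not know the least $m$ for which $H_1\tC(m,1)_2\neq0$.

Theorem \ref{Bthm} concerns abelian categories only.
A natural question is whether the infinitely many classes of Theorem \ref{Extthm}(2) have counterparts in the Ext-groups of $\B$-modules, and in the twisted cohomology of the handlebody groups.

\end{document}
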